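\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\es}{\,\lrcorner\,}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\scal}{\mathrm{scal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Killing forms on quaternion--K\"ahler manifolds]
{An elementary proof that Killing forms on Quaternion--K\"ahler manifolds are parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moroianu and Semmelmann that Killing forms of degree at least two on compact quaternion--K\"ahler manifolds are parallel. For non--zero scalar curvature the proof is local, and compactness is not needed.

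\medskip\noindent
2020 {\it Mathematics Subject Classification}. Primary 53C26, 53C29
\end{abstract}

\maketitle

\section{Introduction}

This note concerns Killing forms on Riemannian manifolds of special holonomy. A differential form is Killing when its covariant derivative is again a differential form; in degree one these are the duals of Killing vector fields. In higher degree, Killing forms are known to be parallel on compact K\"ahler manifolds \cite{ya}, on compact $G_2$-- and $Spin_7$--manifolds \cite{se}, and on compact quaternion--K\"ahler manifolds \cite{ms}.

The last of these results is due to Moroianu and Semmelmann. Their proof uses the decomposition of the exterior bundle under $\Sp(m)\cdot\Sp(1)$, the Casimir eigenvalues of its summands and the commutator relations of six first order differential operators. It ends with a case analysis of a system of equations in integers, and the degrees $2$ and $3$ require additional arguments \cite{msc}. Later, David \cite{da} showed without assuming compactness that Killing $2$--forms with values in $\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$ are parallel.

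We prove the full theorem by a direct computation which is the same in all degrees and uses no representation theory (Theorem \ref{main}). The only quoted result is the classical description of the curvature of a quaternion--K\"ahler manifold. If the scalar curvature is non--zero, two contractions of the Ricci identity show that a Killing form $u$ satisfies a linear algebraic equation with parallel coefficients. The forms $X\es du$ then satisfy it too, and this forces $du=0$. Since the argument is local, it extends the theorem to all quaternion--K\"ahler manifolds of non--zero scalar curvature, complete or not; we have not found this extension in the literature. If the scalar curvature is zero, the Ricci identity gives $\n^*\n du=0$, and one integrates.

Several ingredients come from earlier work. The operators $J_\alpha$ and $\Lambda_\alpha$, and the idea of contracting the Killing equation with them, are taken from \cite{ms}. The idea of deriving a pointwise condition on $u$ from the Ricci identity and passing it on to $X\es du$ is that of Belgun, Moroianu and Semmelmann \cite{bms}. They work on symmetric spaces, where the whole curvature tensor is parallel. The new point here is a contraction in which only the $\mathfrak{sp}(1)$--part of the curvature survives, and this part is always parallel.

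Section 2 fixes the notation, Section 3 recalls the curvature of quaternion--K\"ahler manifolds, and Section 4 contains a lemma of linear algebra. The theorem is proved in Section 5.

\section{Killing Forms on Riemannian Manifolds}

Let $(M,g)$ be a connected Riemannian manifold without boundary. Vectors and $1$--forms are identified by $g=\la\cdot,\cdot\ra$, and $\{e_i\}$ is a local orthonormal frame. Repeated Latin indices are summed; Greek indices are summed only where indicated. We write $R_{X,Y}=\n^2_{X,Y}-\n^2_{Y,X}$ and $\n^*\n=-\n^2_{e_i,e_i}$.

A skew--symmetric endomorphism $A$ defines two operators on forms,
$$
A\cdot\varphi:=Ae_i\wedge e_i\es\varphi,\qquad
\Lambda_A\varphi:=\tfrac12\,Ae_i\es e_i\es\varphi .
$$
The first is the extension of $A$ as a derivation, so the curvature of the form bundle is $\varphi\mapsto R_{X,Y}\cdot\varphi$. The second commutes with interior products. For skew--symmetric $A$ and $B$ we have
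\begin{align}
A\cdot(X\es\varphi)&=AX\es\varphi+X\es(A\cdot\varphi),\label{a}\\
\Lambda_A(X\wedge\varphi)&=AX\es\varphi+X\wedge\Lambda_A\varphi,\label{b}\\
\Lambda_A(B\cdot\varphi)&=B\cdot\Lambda_A\varphi+\Lambda_{[A,B]}\varphi.\label{c}
\end{align}
Indeed, (\ref{a}) and (\ref{b}) follow from $X\es(Y\wedge\varphi)=\la X,Y\ra\varphi-Y\wedge X\es\varphi$, and (\ref{c}) follows by applying (\ref{a}) twice and using $Ae_i\otimes Be_i=-ABe_i\otimes e_i$. Recall also that $e_i\wedge e_i\es\varphi=q\varphi$ for a $q$--form $\varphi$. The first Bianchi identity $e_i\wedge e_j\wedge R_{e_i,e_j}X=0$ implies, for every form $\varphi$,
\begin{equation}\label{bianchi}
e_i\wedge e_j\wedge(R_{e_i,e_j}\cdot\varphi)=0 .
\end{equation}

\begin{definition}
A $p$--form $u$ is a {\it Killing form} if, for all vectors $X$,
\begin{equation}\label{killing}
\n_Xu=X\es v,\qquad\text{where } v:=\tfrac1{p+1}\,du .
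\end{equation}
\end{definition}

Differentiating (\ref{killing}) gives $\n^2_{X,Y}u=Y\es\n_Xv$. The Ricci identity for a Killing form therefore reads
\begin{equation}\label{ricci}
R_{X,Y}\cdot u=Y\es\n_Xv-X\es\n_Yv .
\end{equation}

\section{The Curvature of Quaternion--K\"ahler Manifolds}

From now on $(M^{4m},g)$, $m\ge2$, is {\it quaternion--K\"ahler}, that is, its holonomy group is contained in $\Sp(m)\cdot\Sp(1)$. The scalar curvature is allowed to vanish. There is then a parallel sub--bundle $Q\subset\End(TM)$, locally spanned by anti--commuting orthogonal almost complex structures $J_1,J_2,J_3=J_1J_2$. Such a triple is called an {\it admissible basis}. We put $\omega_\alpha:=\la J_\alpha\cdot,\cdot\ra$ and $\Lambda_\alpha:=\Lambda_{J_\alpha}$, and $(\alpha,\beta,\gamma)$ always denotes a cyclic permutation of $(1,2,3)$.

We use the following classical fact, due to Berger and Alekseevskii.

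\begin{proposition}[\cite{al}, {\cite[14.39--14.41]{be}}]\label{curv}
The scalar curvature of $M$ is constant, and
$$
R_{X,Y}=R'_{X,Y}+\kappa\sum_{\alpha}\omega_\alpha(X,Y)J_\alpha,\qquad
\kappa:=-\frac{\scal}{8m(m+2)},
$$
where $R'_{X,Y}$ commutes with $J_1$, $J_2$ and $J_3$.
\end{proposition}

Only two consequences of this formula are needed:
\begin{align}
[J_\alpha,R_{X,Y}]&=2\kappa\,\big(\omega_\beta(X,Y)J_\gamma-\omega_\gamma(X,Y)J_\beta\big),\label{comm}\\
R_{e_i,J_\alpha e_i}&=4m\kappa\,J_\alpha .\label{trace}
\end{align}
The first is immediate. For the second, the sum $\la R'_{X,Y}e_i,J_\alpha e_i\ra$ vanishes, because it changes sign when the frame $\{e_i\}$ is replaced by $\{J_\beta e_i\}$. By the pair symmetry of $R$ we get
$$
\la R_{e_i,J_\alpha e_i}X,Y\ra=\la R_{X,Y}e_i,J_\alpha e_i\ra=4m\kappa\,\omega_\alpha(X,Y).
$$

\section{An Algebraic Result}

Fix $p\ge2$ and an admissible basis at a point of $M$. We define three endomorphisms of the space of $p$--forms by
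$$
P_\alpha\varphi:=m(p-1)\,J_\alpha\cdot\varphi+\omega_\beta\wedge\Lambda_\gamma\varphi-\omega_\gamma\wedge\Lambda_\beta\varphi .
$$

\begin{lemma}\label{alg}
If a $(p+1)$--form $v$ satisfies $P_\alpha(X\es v)=0$ for all $X$ and $\alpha$, then $v=0$.
\end{lemma}

\begin{proof}
We compute $e_i\es P_\alpha(e_i\es v)$. From (\ref{a}), from $e_i\es\omega_\beta=J_\beta e_i$ and from $e_i\es e_i\es=0$ we obtain
$$
e_i\es\big(J_\alpha\cdot(e_i\es v)\big)=-2\Lambda_\alpha v,\qquad
e_i\es\big(\omega_\beta\wedge\Lambda_\gamma(e_i\es v)\big)=J_\beta\cdot\Lambda_\gamma v,
$$
and likewise with $\beta$ and $\gamma$ exchanged. Hence
\begin{equation}\label{key}
2m(p-1)\,\Lambda_\alpha v=J_\beta\cdot\Lambda_\gamma v-J_\gamma\cdot\Lambda_\beta v .
\end{equation}
An orthogonal complex structure acts on $q$--forms as a skew--symmetric operator with eigenvalues $(a-b)\sqrt{-1}$, where $a,b\ge0$ and $a+b=q$. Its operator norm is thus at most $q$. Choose $\alpha$ such that $|\Lambda_\alpha v|$ is maximal. As $\Lambda_\beta v$ and $\Lambda_\gamma v$ have degree $p-1$, equation (\ref{key}) gives
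$$
2m(p-1)\,|\Lambda_\alpha v|\le 2(p-1)\,|\Lambda_\alpha v| .
$$
Since $m\ge2$ and $p\ge2$, it follows that $\Lambda_1v=\Lambda_2v=\Lambda_3v=0$.

The hypothesis now reduces to $J_\alpha\cdot(X\es v)=0$, which by (\ref{a}) means
$$
J_\alpha X\es v+X\es(J_\alpha\cdot v)=0 .
$$
Take $X=e_i$, wedge with $e_i$ and sum. This gives $-J_\alpha\cdot v+(p+1)J_\alpha\cdot v=0$, so $J_\alpha\cdot v=0$. Then $J_\alpha X\es v=0$ for every $X$, and $v=0$.
\end{proof}

\section{Killing Forms on Quaternion--K\"ahler Manifolds}

We can now prove the main result.

\begin{theorem}\label{main}
Let $M^{4m}$, $m\ge2$, be a quaternion--K\"ahler manifold which is compact or has non--zero scalar curvature. Then all Killing forms of degree $p\ge2$ on $M$ are parallel.
\end{theorem}

Let $u$ be a Killing $p$--form, $p\ge2$, and let $v$ be as in (\ref{killing}). We first draw two local consequences from (\ref{ricci}).

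\begin{lemma}\label{nonzero}
If $\kappa\ne0$, then $P_\alpha u=0$ for every admissible basis and every $\alpha$.
\end{lemma}

\begin{proof}
Put $X=e_i$, $Y=J_\alpha e_i$ in (\ref{ricci}) and sum. The two terms on the right give equal contributions, so by (\ref{trace})
$$
J_\alpha e_i\es\n_{e_i}v=2m\kappa\,J_\alpha\cdot u .
$$
Applying $\Lambda_\alpha$ to $0=dv=e_i\wedge\n_{e_i}v$ and using (\ref{b}), we can rewrite this as
\begin{equation}\label{first}
e_i\wedge\Lambda_\alpha(\n_{e_i}v)=-2m\kappa\,J_\alpha\cdot u .
\end{equation}

Next we compute the $p$--form $S:=e_i\wedge e_j\wedge\Lambda_\alpha(R_{e_i,e_j}\cdot u)$ in two ways. Since $\Lambda_\alpha(\n_{e_i}v)$ has degree $p-1$, equations (\ref{ricci}) and (\ref{first}) give
\begin{align*}
S&=2\,e_i\wedge e_j\wedge e_j\es\Lambda_\alpha(\n_{e_i}v)\\
&=2(p-1)\,e_i\wedge\Lambda_\alpha(\n_{e_i}v)=-4m(p-1)\kappa\,J_\alpha\cdot u .
\end{align*}
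On the other hand, (\ref{c}) and (\ref{comm}) give
$$
\Lambda_\alpha(R_{e_i,e_j}\cdot u)=R_{e_i,e_j}\cdot\Lambda_\alpha u
+2\kappa\,\big(\omega_\beta(e_i,e_j)\Lambda_\gamma u-\omega_\gamma(e_i,e_j)\Lambda_\beta u\big).
$$
By (\ref{bianchi}), the first term does not contribute to $S$. As $\omega(e_i,e_j)\,e_i\wedge e_j=2\omega$ for any $2$--form $\omega$, we find
$$
S=4\kappa\,(\omega_\beta\wedge\Lambda_\gamma u-\omega_\gamma\wedge\Lambda_\beta u).
$$
The difference of the two expressions for $S$ is $4\kappa P_\alpha u$, which must therefore vanish.
\end{proof}

\begin{lemma}\label{zero}
If $\kappa=0$, then $\n^*\n v=0$.
\end{lemma}

\begin{proof}
By (\ref{comm}) the bundle $Q$ is flat, so near any point we may take $J:=J_1$ parallel. Extend all tensors complex linearly, and let $T^{1,0}$ be the $\sqrt{-1}$--eigenbundle of $J$. Since the curvature commutes with $J$, pair symmetry gives $R_{JX,JY}=R_{X,Y}$. Thus $R$ vanishes on pairs of vectors in $T^{1,0}$.

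For $Z_1,Z_2,Z_3\in T^{1,0}$, the expression $Z_3\es Z_2\es\n_{Z_1}v$ is then symmetric in $Z_1,Z_2$ by (\ref{ricci}). It is also skew--symmetric in $Z_2,Z_3$, hence zero. As $T^{1,0}$ is parallel, differentiation yields
$$
Z_3\es Z_2\es\n^2_{X,Z_1}v=0\qquad\text{for all }X .
$$
Take $X=e_i$, $Z_1=e_i-\sqrt{-1}\,Je_i$ and sum. By (\ref{trace}) we have $\n^2_{e_i,Je_i}v=\frac12R_{e_i,Je_i}\cdot v=0$, so we are left with
$$
Z_3\es Z_2\es\n^*\n v=0\qquad\text{for all }Z_2,Z_3\in T^{1,0}.
$$
By conjugation the same holds for $Z_2,Z_3\in T^{0,1}$. But $\n^*\n v$ has degree $p+1\ge3$, and among three vectors of pure type two have the same type. Hence $\n^*\n v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We distinguish two cases.

{\bf Case 1: $\scal\ne0$.} Let $x\in M$. Extend an admissible basis at $x$ by parallel transport along radial geodesics, so that $\n J_\alpha=0$ at $x$. By Lemma \ref{nonzero}, $P_\alpha u=0$ near $x$. Differentiating at $x$ gives
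$$
0=P_\alpha(\n_Xu)=P_\alpha(X\es v)\qquad\text{for all }X\in T_xM .
$$
By Lemma \ref{alg}, $v$ vanishes at $x$. Since $x$ is arbitrary, (\ref{killing}) shows that $\n u=0$.

{\bf Case 2: $\scal=0$ and $M$ is compact.} By Lemma \ref{zero},
$$
\int_M|\n v|^2=\int_M\la\n^*\n v,v\ra=0 ,
$$
so $v$ is parallel. Then $\n^*\n u=-e_i\es\n_{e_i}v=0$, and a second integration gives $\n u=0$.
\end{proof}

\begin{remark}
None of the hypotheses can be dropped. On flat $\mathbb R^{4m}$, every constant $(p+1)$--form $v\ne0$ defines a non--parallel Killing $p$--form $u_x=x\es v$. The sphere $S^4=\mathbb H\mathrm P^1$ has non--parallel Killing forms of degrees $2$ and $3$ (cf.~\cite{msc}), and $\mathbb H\mathrm P^m$ has non--parallel Killing vector fields. The last two examples correspond to the two cases, $m=1$ and $p=1$, in which the inequality following (\ref{key}) gives no information.
\end{remark}

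\end{document}
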